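\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[$K$-theory of quaternionic flags via projective bundles]
{Equivariant $K$-theory of quaternionic flag manifolds via projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two results of Mare and Willems on the quaternionic flag manifold $Fl_n(\bH)$. The first identifies its torus-equivariant $K$-theory with a ring of invariants in $K_T(Sp(n)/T)$. The second is a Goresky-Kottwitz-MacPherson type description of its $Sp(1)^n$-equivariant $K$-theory. The only theorem of $K$-theory we need for them is the complex projective bundle theorem. A further assertion in the first result, about Schubert classes, is false for $n\ge 2$. We give a counterexample and prove a corrected version.
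\end{abstract}

\maketitle

\section{Introduction}

Regard $\bH^n$ as a left module over the quaternions, with its standard inner product and basis $e_1,\ldots,e_n$. The complete flags of submodules of $\bH^n$ form a manifold $Fl_n(\bH)$, which is homogeneous under the group $Sp(n)$ of $\bH$-linear isometries. We consider the diagonal subgroups
$$T=(S^1)^n\ \subset\ G=Sp(1)^n$$
and the projection
$$\pi: Sp(n)/T\to Sp(n)/G=Fl_n(\bH).$$
The equivariant complex $K$-theory rings of $Fl_n(\bH)$ for these two groups are algebras over the representation rings
$$R[T]=\bZ[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad R[G]=\bZ[X_1,\ldots,X_n].$$
Here $x_\nu$ is the class of $\bC e_\nu$ and $X_\nu$ is the class of $\bH e_\nu$, which restricts to $x_\nu+x_\nu^{-1}$ on $T$.

Both algebras were described by Mare and Willems \cite{Ma-Wi}, and our aim is to simplify the proofs. Their first description uses the Weyl group $W=N_{Sp(n)}(T)/T$ and its subgroup $W_G=N_G(T)/T$. These act on $Sp(n)/T$ by $(kT).(gT)=gk^{-1}T$, and therefore on $K_T(Sp(n)/T)$.

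\begin{theorem}\label{first}
Pull-back along $\pi$ is an isomorphism of $K_T(Fl_n(\bH))$ onto the ring of invariants $K_T(Sp(n)/T)^{W_G}$.
\end{theorem}

Their second description is of Goresky-Kottwitz-MacPherson (GKM) type. The points of $Fl_n(\bH)$ fixed by $G$ are the coordinate flags, which are indexed by the symmetric group $\cS_n$. We write $(\mu,\nu)\in\cS_n$ for a transposition.

\begin{theorem}\label{second}
Restriction to the fixed points is an isomorphism of $K_G(Fl_n(\bH))$ onto
$$\cA=\Big\{(f_\tau)\in\prod_{\tau\in\cS_n}R[G]\ :\ X_\mu-X_\nu \text{ divides } f_\tau-f_{(\mu,\nu)\tau}\text{ for all }\tau\text{ and }\mu<\nu\Big\}.$$
\end{theorem}

Theorem \ref{second} is \cite[Theorem 1.2]{Ma-Wi}, and Theorem \ref{first} consists of the first two assertions of \cite[Theorem 1.1]{Ma-Wi}. The latter has a third assertion: the image of $\pi^*$ is generated by the Schubert classes $[\cO_w]$ with $w\in W^{\max}$, the set of longest elements of the cosets in $W/W_G$. This cannot be proved as stated, because these classes need not lie in the image. It becomes true once they are projected to the image. In Section \ref{schubert} we define an explicit left inverse $\rho$ of $\pi^*$ and prove the following.

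\begin{proposition}\label{third}
(a) For every $n\ge2$ there is $w\in W^{\max}$ such that $[\cO_w]$ is not in the image of $\pi^*$.

(b) The classes $\rho[\cO_w]$, $w\in W^{\max}$, form an $R[T]$-basis of $K_T(Fl_n(\bH))$.
\end{proposition}

\noindent{\bf Remarks.}
1. The proofs in \cite{Ma-Wi} use the Bruhat decomposition of $GL_n(\bH)$, the Thom isomorphism on its cells, and the localization theorem. They also use three theorems of McLeod \cite{Mc}: the K\"unneth formula for $K_T(Sp(n)/T)$, the GKM description of that ring, and a comparison of $K_G$ with $K_T$. One can appeal instead to the general GKM theorem of Harada, Henriques and Holm \cite{Ha-He-Ho} and to the results of Harada, Landweber and Sjamaar \cite{Ha-La-Sj} on Weyl invariants. That route still needs the cells and a descent from $T$ to $G$.

Our proofs of the two theorems replace all of this by the complex projective bundle theorem, a form of equivariant Bott periodicity. In particular, Theorem \ref{second} is proved directly for $G$, with no use of the torus or of Theorem \ref{first}. Its proof consists of Sections \ref{tower} and \ref{Gsection}.

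2. The method has classical antecedents. Towers of projective bundles are the usual way to compute the $K$-theory of complex flag manifolds \cite[Section 2.7]{At1}. Non-equivariant quaternionic projective bundle theorems are well known; see Conner and Floyd \cite{Co-Fl}, and Panin and Walter \cite[Theorem 8.2]{Pa-Wa} for an algebraic version. We derive the equivariant one from the twistor fibration $\bC P^{2m-1}\to\bH P^{m-1}$, which is used in equivariant cohomology in \cite[Section 4]{CMNO}.

3. Elimination by a triangular family of classes, as in Section \ref{Gsection}, is standard in GKM theory \cite{Gu-Za}, \cite{Ha-He-Ho}. The closest work is that of Fukukawa, Ishida and Masuda \cite[Section 3]{Fu-Is-Ma}. They determine the ring $\cA$, viewed as the graph cohomology of $Fl_n(\bC)$, by subtracting multiples of products of linear factors within an induction on $n$. Guillemin, Sabatini and Zara \cite{Gu-Sa-Za} construct bases in torus-equivariant $K$-theory from fibrations of graphs. Here the lexicographic order gives the triangular family by a single formula, and the same family proves that restriction to the fixed points is injective.

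\section{The spaces $Sp(n)/G$ and $Sp(n)/T$}\label{spaces}

This section fixes concrete models for $\cX=Sp(n)/G$ and $\cY=Sp(n)/T$. A left $\bH$-module is a complex vector space through $\bC\subset\bH$. Multiplication by $j$ is conjugate linear and commutes with all $\bH$-linear maps. A complex line $a$ lies in exactly one quaternionic line, namely $\bH a=a\oplus ja$.

\begin{itemize}
\item Taking successive orthogonal complements in a flag identifies $\cX$ with the space of $n$-tuples $(A_1,\ldots,A_n)$ of pairwise orthogonal quaternionic lines in $\bH^n$. We write $L_\nu$ for the class of the complex rank two bundle with fibre $A_\nu$.

\item The fixed points of $G$, and also of $T$, are the tuples $(\bH e_{\tau(1)},\ldots,\bH e_{\tau(n)})$ with $\tau\in\cS_n$. Indeed, a line preserved by all diagonal matrices with entries $\pm1$ is a coordinate line.

\item The map $gT\mapsto(\bC ge_1,\ldots,\bC ge_n)$ identifies $\cY$ with the space of $n$-tuples $(a_1,\ldots,a_n)$ of complex lines whose quaternionic spans are pairwise orthogonal. The map $\pi$ replaces each $a_\nu$ by $\bH a_\nu$. We write $y_\nu$ for the class of the line bundle with fibre $a_\nu$.

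\item The group $W_G\simeq\{\pm1\}^n$ has generators $\varepsilon_1,\ldots,\varepsilon_n$, where $\varepsilon_\nu$ is represented by the element of $G$ which sends $e_\nu$ to $je_\nu$ and fixes the other basis vectors. On $\cY$ it replaces $a_\nu$ by $ja_\nu$ and keeps the other lines.
\end{itemize}

\section{The tower of projective bundles}\label{tower}

In this section we find a basis for the equivariant $K$-theory of $\cX$. Let $\Gamma$ be a compact Lie group and $B$ a compact $\Gamma$-space. We write $\bP_\bC(E)$ and $\bP_\bH(E)$ for the bundles of complex and quaternionic lines in a vector bundle $E$. Pull-backs are usually omitted from the notation. The result we quote is the following; see Segal \cite[Proposition 3.9]{Se} and Atiyah \cite{At2}.

\medskip
\noindent{\bf Projective bundle theorem.} {\it Let $E$ be a complex $\Gamma$-vector bundle of rank $r$ over $B$, and let $y$ be the class of the tautological line bundle on $\bP_\bC(E)$. Then $K_\Gamma(\bP_\bC(E))$ is a free $K_\Gamma(B)$-module with basis $1,y,\ldots,y^{r-1}$.}
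\medskip

Since $y$ is invertible, any $r$ consecutive powers of $y$ form a basis as well. We obtain the quaternionic analogue by applying the theorem to one space in two ways.

\begin{lemma}\label{quat}
Let $E$ be a quaternionic $\Gamma$-vector bundle of rank $m$ over $B$. Let $\cL$ be the tautological quaternionic line bundle on $Q=\bP_\bH(E)$, and let $L\in K_\Gamma(Q)$ be its class as a complex bundle. Then $K_\Gamma(Q)$ is a free $K_\Gamma(B)$-module with basis $1,L,\ldots,L^{m-1}$.
\end{lemma}

\begin{proof}
Each complex line lies in a unique quaternionic line. So the space $Z=\bP_\bC(E)$ is also $\bP_\bC(\cL)$, with the same tautological class $y$. The pull-back of $\cL$ to $Z$ has fibre $a\oplus ja$ at $a$. Multiplication by $j$ identifies the second summand equivariantly with the conjugate of the first. Hence
\begin{equation}\label{split}
L=y+y^{-1}\quad\text{in }K_\Gamma(Z).
\end{equation}

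The projective bundle theorem for $Z\to Q$ says that $K_\Gamma(Q)$ embeds in $K_\Gamma(Z)$ and that
\begin{equation}\label{sum}
K_\Gamma(Z)=K_\Gamma(Q)\oplus K_\Gamma(Q)\,y.
\end{equation}
For $Z\to B$ it says that
$$1,\ y,\ y^{-1},\ y^2,\ \ldots,\ y^{1-m},\ y^m$$
is a $K_\Gamma(B)$-basis of $K_\Gamma(Z)$. By (\ref{split}), the list
$$1,\ y,\ L,\ Ly,\ \ldots,\ L^{m-1},\ L^{m-1}y$$
is obtained from this basis by a triangular integer matrix with ones on the diagonal, so it is a basis too. Its members $L^k$ lie in the first summand of (\ref{sum}) and its members $L^ky$ lie in the second. The $L^k$ are therefore a basis of the first summand.
\end{proof}

\begin{proposition}\label{basis}
For every closed subgroup $\Gamma$ of $Sp(n)$, the $n!$ monomials
$$L_1^{k_1}\cdots L_n^{k_n},\qquad 0\le k_\nu\le n-\nu,$$
form an $R[\Gamma]$-basis of $K_\Gamma(\cX)$.
\end{proposition}

\begin{proof}
Let $\cX_\nu$ be the space of $\nu$-tuples of pairwise orthogonal quaternionic lines in $\bH^n$. Then $\cX_0$ is a point and $\cX_n=\cX$. Moreover $\cX_\nu=\bP_\bH(E)$, where $E$ is the bundle of rank $n-\nu+1$ over $\cX_{\nu-1}$ with fibre $(A_1\oplus\cdots\oplus A_{\nu-1})^\perp$. Apply Lemma \ref{quat} for $\nu=1,\ldots,n$.
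\end{proof}

\section{$T$-equivariant $K$-theory}\label{Tsection}

\begin{proof}[Proof of Theorem \ref{first}]
A point of $\cY$ is a point of $\cX$ together with a complex line in each $A_\nu$. Thus $\pi$ is a composite of $n$ projectivizations of complex rank two bundles. By the projective bundle theorem,
\begin{equation}\label{ybasis}
\text{the classes }\ y_I=\prod_{\nu\in I}y_\nu,\ \ I\subset\{1,\ldots,n\},\ \text{ form a $K_T(\cX)$-basis of $K_T(\cY)$.}
\end{equation}
Since $y_\emptyset=1$, the map $\pi^*$ is injective. Its image consists of invariants because $\pi\circ\varepsilon_\nu=\pi$.

Conversely, let $f\in K_T(\cY)$ be invariant and fix $\nu$. Write $f=b+cy_\nu$, where $b$ and $c$ are $K_T(\cX)$-linear combinations of the $y_I$ with $\nu\notin I$. The involution $\varepsilon_\nu$ fixes $b$ and $c$. It sends $y_\nu$ to $y_\nu^{-1}$, which equals $L_\nu-y_\nu$ as in (\ref{split}). Hence
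$$b+cy_\nu=(b+cL_\nu)-cy_\nu,$$
and (\ref{ybasis}) gives $2c=0$. By (\ref{ybasis}) and Proposition \ref{basis}, $K_T(\cY)$ is free over $R[T]$, so $c=0$. As $\nu$ was arbitrary, only $y_\emptyset$ occurs in $f$. Thus $f$ is in the image of $\pi^*$.
\end{proof}

\noindent{\bf Remark.} The same proof works with any closed subgroup $\Gamma\subset Sp(n)$ acting in place of $T$, since $R[\Gamma]$ is a free abelian group.

\section{$G$-equivariant $K$-theory}\label{Gsection}

Let $i^*:K_G(\cX)\to\prod_{\tau\in\cS_n}R[G]$ be the restriction to the fixed points, and write $u|_\tau$ for the components of $i^*u$. By the definition of $L_\nu$,
\begin{equation}\label{restr}
L_\nu|_\tau=X_{\tau(\nu)}.
\end{equation}
We order $\cS_n$ lexicographically: $\tau<\sigma$ if $\tau(\mu)<\sigma(\mu)$ at the first position $\mu$ where they differ. An inversion of $\sigma$ is a pair $\mu<\nu$ with $\sigma(\mu)>\sigma(\nu)$. We define
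$$P_\sigma=\prod_{\substack{\mu<\nu\\ \sigma(\mu)>\sigma(\nu)}}\big(L_\mu-X_{\sigma(\nu)}\big)\in K_G(\cX).$$

\begin{lemma}\label{triang}
We have $P_\sigma|_\tau=0$ for $\tau<\sigma$, and
$$P_\sigma|_\sigma=\prod_{\substack{\mu<\nu\\ \sigma(\mu)>\sigma(\nu)}}\big(X_{\sigma(\mu)}-X_{\sigma(\nu)}\big)\ne0.$$
\end{lemma}

\begin{proof}
The formula for $P_\sigma|_\sigma$ follows from (\ref{restr}). Suppose $\tau<\sigma$, and let $\mu$ be the first position where they differ. The value $\tau(\mu)$ is not among $\sigma(1),\ldots,\sigma(\mu)$, so it equals $\sigma(\nu)$ for some $\nu>\mu$. Since $\tau(\mu)<\sigma(\mu)$, the pair $\mu<\nu$ is an inversion of $\sigma$. The corresponding factor of $P_\sigma$ vanishes at $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{basis}, $i^*$ is a map between free modules of rank $n!$ over the domain $R[G]$. By Lemma \ref{triang}, its image contains $n!$ linearly independent elements. Hence its determinant is nonzero and $i^*$ is injective.

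The set $\cA$ is an $R[G]$-subalgebra of the product. It contains each $i^*L_\kappa$, because $X_{\tau(\kappa)}-X_{(\mu,\nu)\tau(\kappa)}$ is either $0$ or $\pm(X_\mu-X_\nu)$. The $L_\kappa$ generate $K_G(\cX)$ as an $R[G]$-algebra by Proposition \ref{basis}, so $\cA$ contains the image of $i^*$.

For the reverse inclusion, let $f\in\cA$ be nonzero and let $\sigma$ be the first permutation with $f_\sigma\ne0$. If $\mu<\nu$ is an inversion of $\sigma$, exchanging the values $\sigma(\mu)$ and $\sigma(\nu)$ gives an earlier permutation, at which $f$ vanishes. Thus $X_{\sigma(\mu)}-X_{\sigma(\nu)}$ divides $f_\sigma$. Different inversions give non-associate primes of $\bZ[X_1,\ldots,X_n]$, so $f_\sigma=c\,P_\sigma|_\sigma$ for some $c\in R[G]$. By Lemma \ref{triang}, the element $f-i^*(cP_\sigma)$ of $\cA$ vanishes at every $\tau\le\sigma$. After at most $n!$ such subtractions we reach $0$. Hence $f$ is in the image of $i^*$.
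\end{proof}

\noindent{\bf Remark.} The proof shows that the $P_\sigma$ form an $R[G]$-basis of $K_G(\cX)$. It also applies to $T$, because the elements
$$X_\mu-X_\nu=x_\mu^{-1}(x_\mu-x_\nu)(x_\mu-x_\nu^{-1}),\qquad\mu<\nu,$$
are pairwise coprime in the unique factorization domain $R[T]$. This gives the GKM description of $K_T(\cX)$ in \cite[Proposition 4.5]{Ma-Wi}.

\section{The Schubert classes}\label{schubert}

It remains to prove Proposition \ref{third}. The preceding sections do not depend on this one.

The simple reflections of $W=W_G\rtimes\cS_n$ are $s_\nu=(\nu,\nu+1)$ for $\nu<n$, and $s_n=\varepsilon_n$. The quotient map $W\to\cS_n$ deletes the letters $s_n$ from a word. Hence each $\tau\in\cS_n$ is the unique shortest element of $\tau W_G$. The longest element $w_0=\varepsilon_1\cdots\varepsilon_n$ of $W$ is central, lies in $W_G$, and satisfies $\ell(w_0v)=\ell(w_0)-\ell(v)$. Therefore
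$$W^{\max}=w_0\cS_n.$$

Setting $F_\nu=a_1\oplus\cdots\oplus a_\nu$ identifies $\cY$ with the variety $Sp(2n,\bC)/\cB$ of complete isotropic flags in $\bC^{2n}=\bH^n$. Here $\cB$ is the stabilizer of the flag given by $a_\nu=\bC e_\nu$, and $y_\nu=[F_\nu/F_{\nu-1}]$. Let $\cO_w$ be the structure sheaf of the Schubert variety $\overline{\cB w\cB/\cB}$, and put $\xi_v=[\cO_{w_0v}]$. Let $p_\nu$ be the $\bP^1$-bundle which forgets $F_\nu$, and let $D_\nu=p_\nu^*p_{\nu*}$ be the Demazure operator. We use two standard facts about Schubert classes; see \cite{De} and \cite[Section 4, Lemmas 4.9 and 4.12]{Ko-Ku}. First, the $\xi_v$, $v\in W$, form an $R[T]$-basis of $K_T(\cY)$. Second,
\begin{equation}\label{dem}
D_\nu\xi_v=\begin{cases}\xi_{vs_\nu}&\text{if }\ell(vs_\nu)<\ell(v),\\ \xi_v&\text{otherwise.}\end{cases}
\end{equation}

Let $M\subset K_T(\cY)$ be the $R[T]$-span of the monomials $y_1^{k_1}\cdots y_n^{k_n}$ with $0\le k_\nu\le n-\nu$. The degree count in the next proof is familiar from the theory of Grothendieck polynomials \cite{La-Sc}.

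\begin{lemma}\label{stair}
The module $M$ is contained in the $R[T]$-span of the $\xi_\tau$, $\tau\in\cS_n$.
\end{lemma}

\begin{proof}
By the projection formula, $D_\nu$ is linear over the classes pulled back along $p_\nu$. The cohomology of $\cO$ and $\cO(-1)$ on $\bP^1$ gives $D_\nu1=1$ and $D_\nu y_\nu=0$. Elements of $M$ do not involve $y_n$, so they are pulled back along $p_n$ and fixed by $D_n$.

Now let $\nu<n$. Any polynomial $f$ in $y_1,\ldots,y_n$ over $R[T]$ can be written as $b+cy_\nu$ with $b,c$ symmetric in $y_\nu,y_{\nu+1}$. Such $b,c$ are pulled back along $p_\nu$. Hence
$$D_\nu f=b=\frac{y_{\nu+1}f-s_\nu(y_{\nu+1}f)}{y_{\nu+1}-y_\nu},$$
where the quotient is computed in the polynomial ring and $s_\nu$ exchanges the two variables. If $f$ is one of the monomials spanning $M$, the numerator has degree at most $n-\nu$ in each of $y_\nu,y_{\nu+1}$. The quotient then has degree at most $n-\nu-1$ in each. Thus $D_\nu M\subset M$.

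Suppose the lemma fails. Choose $v\notin\cS_n$ of least length such that some $f=\sum_u c_u\xi_u\in M$ has $c_v\ne0$. Choose $\nu$ such that $v'=vs_\nu$ is shorter than $v$. By (\ref{dem}), the coefficients of $\xi_v$ and $\xi_{v'}$ in $D_\nu f$ are $0$ and $c_v+c_{v'}$. If $\nu=n$, then $D_nf=f$ gives $c_v=0$. If $\nu<n$, then $v'\notin\cS_n$, and minimality applied to $f$ and $D_\nu f$ gives $c_{v'}=0$ and $c_v+c_{v'}=0$. Both cases contradict $c_v\neq0$.
\end{proof}

Using the basis (\ref{ybasis}), we define the $K_T(\cX)$-linear map
$$\rho:K_T(\cY)\to K_T(\cX),\qquad \rho(y_I)=\prod_{\nu\in I}L_\nu.$$
It is a left inverse of $\pi^*$, since $\rho(1)=1$.

\begin{proof}[Proof of Proposition \ref{third}]
(a) For $n\ge2$ the element $w=w_0s_1$ belongs to $W^{\max}$. Its Schubert variety is the divisor $\{F_1\subset U\}$, where $U$ is the hyperplane symplectically orthogonal to $e_1$. This divisor is the zero scheme of the map of line bundles $F_1\to\bC^{2n}/U$, and $T$ acts on $\bC^{2n}/U$ by $x_1^{-1}$. Its ideal sheaf therefore has class $x_1y_1$, and
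$$[\cO_w]=1-x_1y_1.$$
By (\ref{ybasis}), this is not in the image of $\pi^*$.

(b) Define polynomials $q_k(t)$ by $q_0=1$, $q_1=t$ and $q_{k+1}=tq_k-q_{k-1}$. Then
$$\rho(y_1^{k_1}\cdots y_n^{k_n})=q_{k_1}(L_1)\cdots q_{k_n}(L_n)$$
for all $k_1,\ldots,k_n\ge0$. Indeed, this is the definition of $\rho$ when all $k_\nu\le1$, and both sides obey the same recursion in each $k_\nu$ because $y_\nu^2=L_\nu y_\nu-1$. Since $q_k$ is monic of degree $k$, Proposition \ref{basis} gives $\rho(M)=K_T(\cX)$. By Lemma \ref{stair}, the $n!$ classes $\rho(\xi_\tau)$, $\tau\in\cS_n$, span $K_T(\cX)$. This module is free of rank $n!$, so they form a basis.
\end{proof}

\noindent{\bf Remark.} The error in \cite{Ma-Wi} occurs in the proof of Proposition 4.4 there. A lemma about simple reflections is applied to $\varepsilon_1,\ldots,\varepsilon_n$, of which only $\varepsilon_n$ is simple. The proofs of Theorems \ref{first} and \ref{second} in that paper do not use this step.

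\end{document}
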